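\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=1.4in]{geometry}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\DeclareMathOperator{\Geo}{Geo}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{The law of the first block in $\mathbf p$-biased permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
List the distinct values of an i.i.d.\ sample from a distribution $\mathbf p$ on the positive integers as they appear. Let $u_k$ be the probability that the first $k$ entries are $1,\dots,k$ in some order, and let $K$ be the least $k$ for which this happens. For the geometric distribution with parameter $p\to0$, Cristali et al.\ proved that $p\log K\to b\approx 1.1524$ in probability. We show that for every $\mathbf p$ and every $k$,
\[
\tfrac12 u_k\le \P[K=k\mid K\ge k]\le u_k .
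\]
Both constants are optimal, and the upper bound is asymptotically exact when the tail of $\mathbf p$ decays slowly. In particular, $K$ is almost surely finite if and only if $\sum u_k=\infty$. In the geometric case we find $\E K\sim (p/(\pi\log 2))^{1/2}e^{b/p-b/2}$, an exponential limit for $K/\E K$ with the exact rate of convergence, and a local estimate valid for all $k$. For tails $\exp(-ck/\log k)$, the first block is almost surely finite exactly when $c\ge b$.
\end{abstract}

\maketitle

\section{Introduction}

Take independent samples $X_1,X_2,\dots$ from a distribution $\mathbf p=(p_1,p_2,\dots)$ that gives positive mass to every positive integer. Deleting the repeats leaves a sequence $\Pi=(\Pi_1,\Pi_2,\dots)$, known as a \emph{$\mathbf p$-biased permutation}. Write $[k]=\{1,\dots,k\}$, and say that $\Pi$ \emph{splits} at $k$ if $\Pi([k])=[k]$. The \emph{block size} is
\[
K=\inf\{k\ge1\colon \Pi\text{ splits at }k\}.
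\]
When $K$ is finite, let $N$ be the least $n$ with $\{X_1,\dots,X_n\}=[K]$. For instance, the samples $2,3,2,1,5,\dots$ give $\Pi=(2,3,1,5,\dots)$, $K=3$ and $N=4$.

We use the rainstick picture of Cristali, Ranjan, Steinberg, Beckman, Durrett, Junge and Nolen \cite{rain}. The $n$th raindrop lands on site $X_n$, and a site is \emph{wet} once it has been hit. Thus $\Pi$ splits at $k$ when all of $[k]$ is wet before any drop lands beyond $k$.

The main result of \cite{rain} concerns the distribution $\Geo(p)$, given by $p_j=p(1-p)^{j-1}$. It says that, as $p\to0$,
\begin{equation}\label{eq:old}
p\log K\to b:=\log2-\int_0^\infty\log(1-2^{-e^y})\,dy\approx1.1524
\end{equation}
in probability. That paper also shows that $\E K\le p^{-1}e^{b/p}$, that $p\log\log N\to b$ in probability, and that $\P[K=\infty]>0$ for stretched exponential tails. We know of no later sharpening of these results. The limit \eqref{eq:old} locates $K$ only up to a factor $e^{o(1/p)}$, and only for one family of distributions. Our aim is to describe the law of $K$ itself, with no assumption on $\mathbf p$.

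The other closely related work is by Pitman and Tang \cite{PT}. They showed that the splitting points form a renewal process when $\mathbf p$ is geometric, or is generated by i.i.d.\ stick breaking. They gave the integral formula \eqref{eq:u} below for the renewal probabilities in that setting, so that $1/\E K$ is the limit of these integrals. Duchamps, Pitman and Tang \cite{DPT} evaluated the renewal probabilities for uniform stick breaking. For general $\mathbf p$, the permutation $\Pi$ is an infinite version of the Luce model (see \cite{BCD}), and its blocks are no longer identically distributed.

Splitting points also correspond to times at which the sample has no gaps. Gap-free geometric samples were studied by Hitczenko and Knopfmacher \cite{HK}. Gr\"ubel and Hitczenko \cite{GH} characterized the distributions whose samples are almost surely gap-free from some time on. Theorem \ref{thm:finite} below characterizes those for which this happens infinitely often.

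\subsection*{Overview of results}
Denote the tail and the hazard rate of $\mathbf p$ by
\[
r_k=\sum_{j>k}p_j,\qquad h_k=\frac{p_k}{r_{k-1}}.
\]
The probability of a split at $k$ is the one-dimensional integral
\begin{equation}\label{eq:u}
u_k=\int_0^\infty e^{-t}\prod_{i=1}^k\bigl(1-e^{-tp_i/r_k}\bigr)\,dt.
\end{equation}
To measure how slowly the tail decays just before $k$, put
\[
\ell_k=\#\{0\le j<k\colon r_j\le 2r_{k-1}\}.
\]
For $\Geo(p)$ this has order $\min\{k,1/p\}$, and $\ell_k\to\infty$ whenever $h_k\to0$. Our main theorem says that $K$ behaves nearly as it would if the splitting events were independent.

\begin{thm}\label{thm:main}
For every $\mathbf p$ and every $k\ge1$,
\begin{equation}\label{eq:sqrt}
1-u_k\le\P[K>k\mid K\ge k]\le\sqrt{1-u_k}
\end{equation}
and
\begin{equation}\label{eq:hazard}
\max\Bigl\{\frac12,\,1-\frac8{\ell_k}\Bigr\}\,u_k\le\P[K=k\mid K\ge k]\le u_k.
\end{equation}
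Moreover, there is an absolute constant $C$ such that
\begin{equation}\label{eq:poisson}
\sup_{n\ge1}\bigl|\P[K>n]-e^{-(u_1+\dots+u_n)}\bigr|\le C\sup_{j}h_j.
\end{equation}
\end{thm}

The exponents $1$ and $1/2$ in \eqref{eq:sqrt} and the constants $1/2$ and $1$ in \eqref{eq:hazard} are best possible. So are the orders $1/\ell_k$ and $\sup_jh_j$ of the error terms.

The difficult half is the lower bound on $\P[K=k\mid K\ge k]$. The event $\{K\ge k\}$ may be extremely rare, and conditioning on it favors configurations with many dry sites. We follow the number of drops that land beyond $j$ before $[j]$ is wet. Its conditioned and unconditioned tails satisfy a family of multiplicative inequalities, and H\"older's inequality carries the whole family from one site to the next with no loss.

For the geometric distribution we obtain the following refinement of \eqref{eq:old}.

\begin{thm}\label{thm:geo}
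Let $\mathbf p=\Geo(p)$. As $p\to0$,
\begin{equation}\label{eq:mean}
\E K=\sqrt{\frac{p}{\pi\log2}}\;e^{b/p-b/2}\,(1+O(p))
\end{equation}
and
\begin{equation}\label{eq:kolm}
\sup_{x\ge0}\bigl|\P[K>x\,\E K]-e^{-x}\bigr|=p+O(p^2).
\end{equation}
There is a number $\lambda=(1-p+O(p^2))/\E K$ such that, uniformly in $k\ge1$,
\begin{equation}\label{eq:local}
\P[K\ge k]=(1+O(p))\,e^{-\lambda k},\qquad
\P[K=k]=\bigl(1+O(p+1/k)\bigr)\,u_ke^{-\lambda k}.
\end{equation}
Uniformly in $k\ge2/p^2$ we have $\P[K=k]=(1+O(p))\lambda e^{-\lambda k}$. The total variation distance between $K$ and $\Geo(1/\E K)$ has order exactly $p$.
\end{thm}

Thus the bound on $\E K$ in \cite{rain} is too large by a factor of order $p^{-3/2}$. The fluctuations of the number of drops are governed by the same exponential variable as those of $K$.

\begin{thm}\label{thm:N}
Let $\mathbf p=\Geo(p)$, and let $\mathcal E$ be exponential with mean one. As $p\to0$,
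\[
\Bigl(\frac{K}{\E K},\,\frac{\log N}{p\,\E K}\Bigr)\to(\mathcal E,\mathcal E)\quad\text{in distribution.}
\]
\end{thm}

Finally, we determine when the first block is finite.

\begin{thm}\label{thm:finite}
Let $\mathbf p$ be arbitrary. If $\sum_ku_k=\infty$, then almost surely $K<\infty$ and $\Pi$ splits infinitely often. If $\sum_ku_k<\infty$, then $\P[K=\infty]>0$ and almost surely $\Pi$ splits only finitely often. When $h_k$ is eventually nonincreasing,
\begin{equation}\label{eq:test}
\P[K<\infty]=1\quad\Longleftrightarrow\quad\sum_kh_k^{-1/2}e^{-b/h_k}=\infty.
\end{equation}
\end{thm}

For example, suppose that $r_k=\exp(-ck/\log k)$ for large $k$. Then $h_k$ is eventually decreasing and $1/h_k=c^{-1}\log k+O(1)$, so $K$ is almost surely finite if and only if $c\ge b$. The prefactor in \eqref{eq:mean} decides the next order. If $h_k=b/(\log k+\gamma\log\log k)$ for large $k$, then $K$ is almost surely finite if and only if $\gamma\le3/2$.

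\section{Proofs}

For $0\le j<k$, let $A_{j,k}$ be the event that every site in $(j,k]$ is hit before the first drop beyond $k$, and put $u_{j,k}=\P[A_{j,k}]$. Then $A_k:=A_{0,k}$ is the event of a split at $k$. Note that $u_k\le u_{j,k}$ and $u_{k-1,k}=h_k$. We set $u_0=1$ and
\[
\eta_k=\P[K=k\mid K\ge k].
\]
The conditioning is legitimate because $\P[K\ge k]\ge r_{k-1}>0$.

As in \cite{rain,PT}, we may let the drops fall at the times of a Poisson process of rate one. The sites then receive independent Poisson streams. So the time $\tau_i$ at which $i$ becomes wet is exponential with rate $p_i$, and $T_k=\min_{i>k}\tau_i$ is exponential with rate $r_k$. Conditioning on $T_k$ gives
\begin{equation}\label{eq:ujk}
u_{j,k}=\int_0^\infty e^{-t}\prod_{i=j+1}^k\bigl(1-e^{-tp_i/r_k}\bigr)\,dt,
\qquad\text{where}\quad
\frac{p_i}{r_k}=\frac{h_i}{(1-h_i)\cdots(1-h_k)}.
\end{equation}
This proves \eqref{eq:u}. It also shows that $u_{j,k}$ depends only on $h_{j+1},\dots,h_k$ and increases in each of them.

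For $\Geo(p)$ we write $q=1-p$ and $u_k=u_k(p)$. In this case $u_{j,k}=u_{k-j}(p)$, and as $k\to\infty$,
\begin{equation}\label{eq:v}
u_k(p)=\frac1p\int_0^\infty e^{-t/p}\prod_{i=1}^k\bigl(1-e^{-tq^{-i}}\bigr)\,dt\ \downarrow\ v(p),
\end{equation}
where $v(p)>0$ is the same integral with an infinite product. From $1-e^{-x}\le x$ we get
\begin{equation}\label{eq:small}
u_k(p)\le k!\,p^kq^{-k(k+1)/2}.
\end{equation}
Since $A_{1,k}\setminus A_k\subseteq\{\tau_1>T_k\}$, we also have
\begin{equation}\label{eq:diff}
u_{k-1}(p)-u_k(p)\le q^k/p,\qquad\text{and so}\qquad u_k(p)-v(p)\le e^{-pk}/p^2.
\end{equation}

Return to general $\mathbf p$. Let $\mathcal F_j$ be generated by the sequence $(\min\{X_n,j+1\})_{n\ge1}$, and let $\mathcal G_j$ be generated by the successive values of those drops that land beyond $j$. These $\sigma$-fields are independent, and the latter values are i.i.d.\ with the law of $X_1$ given $X_1>j$. Define
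\begin{align*}
D_j&=\text{the number of drops beyond $j$ before all of $[j]$ is wet},\\
Q_{j,k}&=\text{the number of drops in $(j,k]$ before the first drop beyond $k$},
\end{align*}
with $D_0=0$. Counts of the second kind, and their negative binomial transitions, appear in \cite{PT,DPT}. Both $D_j$ and $A_1,\dots,A_j$ are $\mathcal F_j$-measurable, and $A_j=\{D_j=0\}$. Both $Q_{j,k}$ and $A_{j,k}$ are $\mathcal G_j$-measurable. The first drop beyond $k$ is the $(Q_{j,k}+1)$th drop beyond $j$. Hence
\begin{equation}\label{eq:split}
A_k=A_{j,k}\cap\{D_j\le Q_{j,k}\},\qquad\text{and}\qquad Q_{j,k}\ge k-j\ \text{ on }A_{j,k}.
\end{equation}
In particular, on $A_j$ the later splits are given by the events $A_{j,k}$. These are independent of $\mathcal F_j$, and they are the splitting events of a permutation biased by $(p_{j+n}/r_j)_{n\ge1}$. We call this the \emph{restart property}. It gives
\begin{equation}\label{eq:restart}
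\P[\{K=i\}\cap A_k]=\P[K=i]\,u_{i,k}\qquad(i<k).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

The central estimate limits the effect that the absence of early splits can have on a later one.

\begin{prop}\label{prop:key}
Let $0\le j<k$ and $\theta=(k-j)/(k-j+1)$. Then
\[
\theta u_k\le1-(1-u_k)^\theta\le\P[A_k\mid K>j]\le u_k.
\]
\end{prop}

For the error term $8/\ell_k$ we also need to know that a split is seldom closely preceded by another. This will follow from the next lemma.

\begin{lemma}\label{lem:near}
If $1\le L\le i$ and $r_{i-L}\le2r_i$, then
\[
\P[D_i\le1]\ge\tfrac23(L+1)\,u_i,\qquad\P[D_i\le2]\ge\tfrac29(L+1)^2\,u_i.
\]
\end{lemma}

We first deduce the theorem from these two statements.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:key} with $j=k-1$ gives \eqref{eq:sqrt} and $u_k/2\le\eta_k\le u_k$.

For the remaining bound in \eqref{eq:hazard} we may assume that $\ell:=\ell_k>8$. Let $m=\lceil\ell/2\rceil$ and $j=k-m$. By \eqref{eq:restart},
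\[
\eta_k\ge\P[K=k\mid K>j]=\P[A_k\mid K>j]-\sum_{j<i<k}\P[K=i\mid K>j]\,u_{i,k}.
\]
By Proposition \ref{prop:key}, the first term is at least $\frac m{m+1}u_k$, and
\[
\P[K=i\mid K>j]\le\P[A_i\mid K>j]\le u_i.
\]
By \eqref{eq:split} and independence, $u_k\ge u_{i,k}\P[D_i\le k-i]$. Writing $i=k-s$, we obtain
\[
1-\frac{\eta_k}{u_k}\le\frac1{m+1}+\sum_{s=1}^{m-1}\frac{u_{k-s}}{\P[D_{k-s}\le s]}.
\]
Lemma \ref{lem:near} applies with $i=k-s$ and $L=\ell-s$, because $r_{k-\ell}\le2r_{k-1}\le2r_{k-s}$. Also,
\[
\sum_{s=2}^{m-1}\frac1{(\ell-s+1)^2}\le\frac1{\ell-m+1}-\frac1{\ell-1}\le\frac1\ell.
\]
Use the first bound of the lemma for $s=1$ and the second for $s\ge2$. This gives
\[
1-\frac{\eta_k}{u_k}\le\frac2\ell+\frac3{2\ell}+\frac9{2\ell}=\frac8\ell,
\]
which completes \eqref{eq:hazard}.

To prove \eqref{eq:poisson}, let $\delta=\sup_jh_j$ and $U_n=u_1+\dots+u_n$. We may assume that $\delta\le1/32$. Since $r_{k-1}/r_{k-l}\ge1-(l-1)\delta$ for $1\le l\le k$,
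\begin{equation}\label{eq:ell}
\ell_k\ge\min\{k,1/(2\delta)\}.
\end{equation}
Thus $\eta_k\ge(1-16\delta)u_k$ for $k\ge1/(2\delta)$. For $k\ge2$, monotonicity in the hazard rates and \eqref{eq:small} give $u_k\le u_{k-2,k}\le u_2(\delta)\le4\delta^2$. So the terms with $2\le k<1/(2\delta)$ contribute at most $2\delta$ to $U_n$. Finally, $\eta_1=u_1$, and $\eta_k\le u_k\le\delta$ for all $k$. From $\P[K>n]=\prod_{k\le n}(1-\eta_k)$ we conclude that
\[
e^{-U_n/(1-\delta)}\le\P[K>n]\le e^{2\delta-(1-16\delta)U_n}.
\]
This implies \eqref{eq:poisson}, since $|e^{-ax}-e^{-x}|\le|a-1|$ for $a\ge1/2$ and $x\ge0$.
\end{proof}

To see that \eqref{eq:sqrt} and \eqref{eq:hazard} are sharp, note first that $\eta_1=u_1$. Next take $\mathbf p=\Geo(p)$, fix $k\ge2$, and let $p\to0$. Then $\ell_k=k$ eventually, $u_k\to0$, and $\P[K\ge k]\to1$. Each ordering of $[k]$ begins $\Pi$ with probability asymptotic to $p^k$. So $\eta_k/u_k$ tends to the proportion of permutations of $[k]$ with no split before $k$. This proportion is $1/2$ for $k=2$, and is at most $1-1/k$ in general. The sharpness of \eqref{eq:poisson} is checked after the proof of Theorem \ref{thm:geo}.

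Proposition \ref{prop:key} rests on the following inequality. We will use only the case $n_0=\dots=n_d=1$, but the induction needs the general statement.

\begin{lemma}\label{lem:holder}
For $j,n\ge1$ let $V_j(n)=\P[K>j,\ D_j\ge n]$ and $W_j(n)=\P[D_j\ge n]$. If $d\ge1$ and $n_0,\dots,n_d$ are positive integers with sum $n$, then
\begin{equation}\label{eq:holder}
V_j(n)^{d+1}\le W_j(n)^d\prod_{i=0}^dV_j(n_i).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=1$ there is equality, because $V_1(n)=W_1(n)=r_1^n$.

Let $j\ge2$, and let $B$ be the number of drops on site $j$ before the $n$th drop beyond $j$. This variable is $\mathcal G_{j-1}$-measurable, so it is independent of $\mathcal F_{j-1}$. We have $D_j\ge n$ exactly when some site of $[j]$ is dry at the $n$th drop beyond $j$. That drop is the $(n+B)$th drop beyond $j-1$. Therefore
\[
\{D_j\ge n\}=\{B=0\}\cup\{B\ge1,\ D_{j-1}\ge n+B\}.
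\]
Observe also that $V_j(n)=\P[K>j-1,\ D_j\ge n]$ and $\P[K>j-1]=V_{j-1}(1)$. It follows that
\begin{equation}\label{eq:rec}
V_j(n)=\E\,\widetilde V(n,B),\qquad W_j(n)=\E\,\widetilde W(n,B),
\end{equation}
where
\[
\widetilde V(n,\beta)=\begin{cases}V_{j-1}(1),&\beta=0,\\ V_{j-1}(n+\beta),&\beta\ge1,\end{cases}
\qquad
\widetilde W(n,\beta)=\begin{cases}1,&\beta=0,\\ W_{j-1}(n+\beta),&\beta\ge1.\end{cases}
\]

The numbers of drops on $j$ between consecutive drops beyond $j$ are i.i.d. Grouping them, we can write $B=B_0+\dots+B_d$, where the $B_i$ are independent and $B_i$ has the law of $B$ with $n$ replaced by $n_i$. We claim that
\begin{equation}\label{eq:pointwise}
\widetilde V(n,B)^{d+1}\le\widetilde W(n,B)^d\prod_{i=0}^d\widetilde V(n_i,B_i).
\end{equation}
If $B=0$, then every $B_i$ is zero and both sides equal $V_{j-1}(1)^{d+1}$. If $B\ge1$, apply the induction hypothesis to the parts $n_i+B_i$, whose sum is $n+B$. The claim follows because $V_{j-1}$ is nonincreasing, so that $V_{j-1}(n_i+B_i)\le\widetilde V(n_i,B_i)$ whether or not $B_i=0$.

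Take $(d+1)$th roots in \eqref{eq:pointwise}, and then expectations. H\"older's inequality and the independence of the $B_i$ give
\[
\E\,\widetilde V(n,B)\le\bigl(\E\,\widetilde W(n,B)\bigr)^{d/(d+1)}\Bigl(\prod_{i=0}^d\E\,\widetilde V(n_i,B_i)\Bigr)^{1/(d+1)}.
\]
By \eqref{eq:rec}, this is \eqref{eq:holder}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
The first inequality holds by the concavity of $x^\theta$. The others are trivial for $j=0$, so let $j\ge1$. Summing \eqref{eq:restart} over $i\le j$ and using $u_{i,k}\ge u_k$ gives $\P[A_k,\,K\le j]\ge u_k\P[K\le j]$. Hence $\P[A_k\mid K>j]\le u_k$.

Now take every $n_i=1$ in Lemma \ref{lem:holder}. Since $V_j(1)=\P[K>j]$, we find that for all $d\ge k-j$,
\[
\P[D_j>d\mid K>j]\le\P[D_j>d]^{d/(d+1)}\le\P[D_j>d]^\theta.
\]
Let $Y=\P[A_k^c\mid\mathcal G_j]$. By \eqref{eq:split}, $Y$ equals $1$ outside $A_{j,k}$. It equals $\P[D_j>d]$ on $A_{j,k}\cap\{Q_{j,k}=d\}$, and there $d\ge k-j$. Using the independence of $\mathcal F_j$ and $\mathcal G_j$, and then Jensen's inequality,
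\begin{align*}
\P[A_k^c\mid K>j]&=\P[A_{j,k}^c]+\sum_{d\ge k-j}\P[A_{j,k},\,Q_{j,k}=d]\;\P[D_j>d\mid K>j]\\
&\le\E[Y^\theta]\le(\E Y)^\theta=(1-u_k)^\theta.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:near}]
Put $x_l=p_l/r_i$ and $Z=r_i\max_{l\le i}\tau_l$. The distribution function of $Z$ is $F(t)=\prod_{l\le i}(1-e^{-x_lt})$. Given $Z$, the count $D_i$ is Poisson with mean $Z$. Let $a=\P[D_i\le1]$. Integration by parts gives
\[
u_i=\E e^{-Z}=\int_0^\infty e^{-t}F(t)\,dt,\qquad a=\E[(1+Z)e^{-Z}]=\int_0^\infty te^{-t}F(t)\,dt.
\]
The hypothesis says that $\sum_{i-L<l\le i}x_l\le1$. Since $y/(e^y-1)\ge\max\{0,1-y/2\}$ for $y>0$,
\[
\frac{tF'(t)}{F(t)}=\sum_{l\le i}\frac{x_lt}{e^{x_lt}-1}\ge L-\frac t2.
\]
Thus $a-u_i=\int_0^\infty te^{-t}F'(t)\,dt\ge Lu_i-a/2$, which is the first bound.

By the Cauchy--Schwarz inequality,
\[
\P[D_i=1]^2=\E[Ze^{-Z}]^2\le\E[e^{-Z}]\,\E[Z^2e^{-Z}]=2u_i\,\P[D_i=2].
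\]
With $\mu=\P[D_i=1]/u_i$, it follows that
\[
\frac{\P[D_i\le2]}{u_i}\ge1+\mu+\frac{\mu^2}2\ge\frac{(1+\mu)^2}2=\frac12\Bigl(\frac a{u_i}\Bigr)^2\ge\frac29(L+1)^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:geo}}

In this subsection and the next, $\mathbf p=\Geo(p)$ with $p$ small, $v=v(p)$, and $\epsilon=-\log q$. We begin by evaluating the limit in \eqref{eq:v}. The exponential order of such integrals, and the role of the point $t=\log2$, were found in \cite{rain}.

\begin{lemma}\label{lem:laplace}
As $p\to0$,
\[
v(p)=\sqrt{\frac{\pi\log2}{p}}\;e^{b/2-b/p}\,(1+O(p)).
\]
\end{lemma}

\begin{proof}
Let $g(y)=\log(1-\exp(-e^y))$. Its derivative $e^y/(\exp(e^y)-1)$ decreases from $1$ to $0$, so $\int_{\mathbb R}|g''|=1$. The trapezoid rule on an interval $I$ of length $\epsilon$ has error at most $\frac{\epsilon^2}8\int_I|g''|$. Hence, for every real $y$,
\[
\Bigl|\frac{g(y)}2+\sum_{i\ge1}g(y+i\epsilon)-\frac1\epsilon\int_y^\infty g\Bigr|\le\frac\epsilon8.
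\]
Applying this with $y=\log t$ to the infinite product in $v$ gives
\[
v=\frac{1+O(p)}p\int_0^\infty e^{-\Phi(t)/\epsilon}\,\frac{e^{-\kappa t}}{\sqrt{1-e^{-t}}}\,dt,
\]
where
\[
\Phi(t)=t-\int_{\log t}^\infty g(y)\,dy,\qquad\kappa=\frac1p-\frac1\epsilon=\frac12+O(p).
\]
We have $\Phi'(t)=t^{-1}\log(e^t-1)$. So $\Phi$ is strictly decreasing up to $t_0=\log2$ and strictly increasing afterwards, with $\Phi(t_0)=b$ and $\Phi''(t_0)=2/\log2$.

The factor $e^{-\kappa t}/\sqrt{1-e^{-t}}$ equals $1+O(p)$ at $t_0$. Its integral over $(0,\infty)$, and each of its derivatives near $t_0$, are bounded uniformly for small $p$. Laplace's method therefore gives
\[
v=\frac{1+O(p)}p\sqrt{\frac{2\pi\epsilon}{\Phi''(t_0)}}\;e^{-b/\epsilon}.
\]
Substituting $1/\epsilon=1/p-1/2+O(p)$ finishes the proof.
\end{proof}

To control the tail of $K$ over its whole range, we use the renewal structure from \cite{PT} and the classical exponential tilting of a defective renewal equation.

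\begin{lemma}\label{lem:tail}
We have $\E K=1/v$. There is a number $\lambda=(1-p+O(p^2))v$ such that, uniformly in $n\ge0$,
\[
(1-p-O(p^2))\,e^{-\lambda n}\le\P[K>n]\le e^{-\lambda n}.
\]
\end{lemma}

\begin{proof}
Let $s_n=\P[K>n]$. Count $0$ as a split, and decompose according to the last split in $\{0,\dots,n\}$. The restart property gives $\sum_{i=0}^nu_is_{n-i}=1$. Subtracting this identity for $n-1$ from the one for $n$ yields
\begin{equation}\label{eq:renewal}
s_n=\sum_{i=1}^nd_is_{n-i}\quad(n\ge1),\qquad\text{where }d_i=u_{i-1}-u_i\ge0.
\end{equation}
Thus $\sum_ns_nz^n=(1-\sum_id_iz^i)^{-1}$ for $0\le z<1$. Since $\sum_id_i=1-v$, letting $z\uparrow1$ gives $\E K=1/v$.

Put $\phi(x)=\sum_id_ie^{xi}$. We claim that
\begin{equation}\label{eq:phi}
\phi'(x)=\sum_{i\ge1}id_ie^{xi}=1+p+O(p^2)\qquad\text{uniformly for }0\le x\le p^2.
\end{equation}
Indeed, $d_1=1-p$ and $d_2=p+O(p^2)$, so the first two terms sum to $1+p+O(p^2)$. By \eqref{eq:small}, we have $d_i\le u_2=O(p^2)$ for $3\le i\le6$, and $d_i\le u_6=O(p^6)$ for $7\le i\le p^{-2}$. For $i>p^{-2}$, \eqref{eq:diff} gives $d_ie^{xi}\le e^{-pi/2}/p$. Each of these three ranges contributes $O(p^2)$, which proves \eqref{eq:phi}.

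Now $\phi(0)=1-v$, and $v=o(p^2)$ by Lemma \ref{lem:laplace}. By \eqref{eq:phi} there is a $\lambda\in(0,p^2)$ with $\phi(\lambda)=1$, and it satisfies $\lambda=(1-p+O(p^2))v$.

Consider a random walk from $0$ whose steps have the law $\P[\xi=i]=d_ie^{\lambda i}$, $i\ge1$. By \eqref{eq:renewal}, the probability that it visits $n$ is $w_n=s_ne^{\lambda n}$. Decomposing at its last visit to $\{0,\dots,n\}$, we get
\[
0\le1-w_n=\sum_{i=1}^nw_{n-i}\P[\xi>i]\le\E\xi-1=\phi'(\lambda)-1=p+O(p^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
Lemmas \ref{lem:laplace} and \ref{lem:tail} give \eqref{eq:mean} and the first estimate in \eqref{eq:local}. The second follows from $\P[K=k]=\eta_k\P[K\ge k]$, together with \eqref{eq:hazard} and \eqref{eq:ell}. For $k\ge2/p^2$, \eqref{eq:diff} gives $0\le u_k-v\le e^{-2/p}/p^2$. This is $O(pv)$ because $b<2$. Hence $\P[K=k]=(1+O(p))\lambda e^{-\lambda k}$ in that range.

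For small $p$ we have $\lambda<v$, so Lemma \ref{lem:tail} gives
\[
-p-O(p^2)\le\P[K>n]-e^{-vn}\le(v-\lambda)ne^{-\lambda n}\le\frac{v-\lambda}{e\lambda}\le p.
\]
At $n=1$ the difference equals $-p+O(v)$. Passing from $x$ to $n=\lfloor x/v\rfloor$ costs only $O(v)$, so \eqref{eq:kolm} follows.

The total variation distance in question is $\sum_k\bigl(v(1-v)^{k-1}-\P[K=k]\bigr)^+$. The terms with $k<2/p^2$ sum to at most $2v/p^2$. For the others,
\[
v(1-v)^{k-1}\le ve^{-\lambda(k-1)}=(1+O(p))\P[K=k].
\]
So the distance is $O(p)$. It is at least $p-v$, since $\P[K=1]=p$.
\end{proof}

We can now check that the order of the bound \eqref{eq:poisson} is attained. For $n=\lceil2/v\rceil$, Lemma \ref{lem:tail} gives $\P[K>n]\ge e^{-2}(1+p-O(p^2))$, whereas $e^{-(u_1+\dots+u_n)}\le e^{-vn}\le e^{-2}$.

\subsection{Proof of Theorem \ref{thm:N}}

\begin{proof}
Let $\sigma_j$ be the index of the first drop beyond $j$. Then $\sigma_{K-1}\le N<\sigma_K$, and $\sigma_j$ has the law $\Geo(q^j)$. A union bound gives $\P[q^j\sigma_j<j^{-2}]\le j^{-2}$, and Markov's inequality gives $\P[q^j\sigma_j>j^2]\le j^{-2}$. So with probability $1-O(p)$,
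\[
|\log\sigma_j-\epsilon j|\le2\log j\qquad\text{for all }j\ge1/p.
\]
By Theorem \ref{thm:geo}, $\P[K-1\ge1/p]\to1$. Hence, with probability tending to one,
\[
|\log N-\epsilon K|\le2\log K+\epsilon.
\]
By the same theorem, the right side divided by $p\,\E K$ tends to zero in probability, and $K/\E K\to\mathcal E$ in distribution. Since $\epsilon/p\to1$, the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}

\begin{proof}
Multiplying the inequalities \eqref{eq:sqrt} gives
\[
\prod_{k\ge1}(1-u_k)\le\P[K=\infty]\le\prod_{k\ge1}(1-u_k)^{1/2}.
\]
Every $u_k$ is less than one, so $\P[K=\infty]=0$ if and only if $\sum_ku_k=\infty$.

If the series converges, the Borel--Cantelli lemma shows that there are almost surely finitely many splits. If it diverges, then $\sum_{k>j}u_{j,k}=\infty$ for every $j$. Apply the criterion just proved to the distribution $(p_{j+n}/r_j)_{n\ge1}$. By the restart property, the probability that $j$ is the last split is zero. Hence there are almost surely infinitely many splits.

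Now suppose that $h_k$ is nonincreasing for $k>k_0$, where $k_0\ge1$. We show that $\sum u_k$ and $\sum v(h_k)$ converge or diverge together. For $k>k_0$, the restart property and the monotonicity of \eqref{eq:ujk} give
\[
u_k\ge u_{k_0}u_{k_0,k}\ge u_{k_0}\,v(h_k).
\]
In the other direction, let $m>k_0$ and $k\in\{2m,2m+1\}$, and put $h=\max\{h_m,m^{-1/2}\}$. All the hazard rates in $(k-m,k]$ are at most $h$. By monotonicity and \eqref{eq:diff},
\[
u_k\le u_{k-m,k}\le u_m(h)\le v(h)+h^{-2}e^{-mh}\le v(h_m)+v(m^{-1/2})+me^{-\sqrt m}.
\]
The last two terms are summable in $m$, by Lemma \ref{lem:laplace}. This proves the equivalence of the two series.

If $h_k\to0$, Lemma \ref{lem:laplace} shows that $v(h_k)$ is asymptotic to a constant multiple of $h_k^{-1/2}e^{-b/h_k}$, and \eqref{eq:test} follows. If $h_k$ has a positive limit, then $\sum v(h_k)$ diverges because $v$ is positive and nondecreasing, and the series in \eqref{eq:test} diverges as well.
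\end{proof}

\end{document}
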